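\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hk}{H^0(M,L^k)}
\newcommand{\hcal}{\mathcal{H}}
\newcommand{\bcal}{\mathcal{B}}
\newcommand{\acal}{\mathcal{A}}
\newcommand{\ocal}{\mathcal{O}}
\newcommand{\qcal}{\mathcal{Q}}
\newcommand{\dbar}{\bar\partial}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theo}{{\sc Theorem}}[section]
\newtheorem{lemma}[theo]{{\sc Lemma}}
\newtheorem{prop}[theo]{{\sc Proposition}}
\numberwithin{equation}{section}

\begin{document}

\title[Sharp H\"older convergence of Bergman geodesics]
{Sharp H\"older convergence of Bergman geodesics on Abelian varieties without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feng proved that on a principally polarized Abelian variety, Bergman geodesics converge smoothly to the geodesic joining two K\"ahler metrics invariant under a Lagrangian torus. We remove the invariance and the restriction on the polarization, and find the estimate that remains true. For arbitrary smooth endpoints, the error at level $k$ has modulus of continuity $Ck^{-1}\log(1+kr)$. Hence Bergman geodesics are uniformly Lipschitz, and they converge in $C^\beta$ at the rate $k^{\beta-1}$ for every $0<\beta<1$, in every dimension. The same holds for arbitrary endpoints on toric and homogeneous manifolds, and on every polarized manifold for endpoints that are $C^1$-close to a given metric. In dimension at least four the modulus is optimal at all scales.
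\end{abstract}

\maketitle

\section{Introduction}
Let $L$ be an ample line bundle over a compact complex manifold $M$ of dimension $m$, and let $\hcal$ be the space of smooth positively curved metrics on $L$. Two points of $\hcal$ are joined by a geodesic, which solves a homogeneous complex Monge--Amp\`ere equation. They also determine a geodesic in the finite dimensional space $\bcal_k$ of Bergman metrics of height $k$. This article concerns the topology in which the second geodesic approaches the first, and the speed at which it does so.

Phong--Sturm \cite{PS} proved convergence in a weak sense. Berndtsson \cite{B} proved uniform convergence with error $O(k^{-1}\log k)$. For related general results, see \cite{DLR,Fi}, and for the analytic initial value problem, see \cite{DZ}. Convergence of spatial derivatives has been obtained under symmetry. For torus-invariant metrics on toric manifolds, Song--Zelditch \cite{SoZ} proved $C^2$ convergence, and Rubinstein--Zelditch \cite{RZ} extended this to harmonic maps. For $(S^1)^m$-invariant metrics on principally polarized Abelian varieties, Feng \cite{F} proved $C^\infty$ convergence with a complete asymptotic expansion. In these cases the Legendre transform linearizes the equation, and an explicit basis diagonalizes all the inner products.

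Without symmetry both tools are lost, and the geodesic itself need not be $C^2$ \cite{LV,DL}. B\l ocki--Darvas \cite{BD} recently proved $C^{1,\alpha}$ convergence for the quantization of a single potential whose curvature is bounded above and below by positive constants. They point out that the corresponding problem for geodesics is open in general. Berndtsson's estimates and Cauchy's inequality give H\"older convergence only with an exponent that tends to zero as $m$ grows.

We treat arbitrary endpoints on arbitrarily polarized Abelian varieties. Our main result is a modulus of continuity for the error. It gives convergence in $C^\beta$ for all $\beta<1$, with a rate that cannot be improved when $m\ge4$. We then extend the estimate to other polarized manifolds, including toric manifolds with non-invariant metrics.

\section{Background}
\subsection{Geodesics in $\hcal$ and $\bcal_k$}
A \emph{chart} consists of local coordinates on $M$ together with a holomorphic frame of $L$. A metric on $L$ is identified with its local weight $\varphi$, so the pointwise squared norm of a section $s$ of $L^k$ is $|s|^2e^{-k\varphi}$. We fix a distance $d$ and a volume form $dV$ coming from a smooth Riemannian metric. Local estimates are made on compact subsets of finitely many charts whose interiors cover $M$. Throughout, $k$ is large and constants do not depend on $k$.

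Let $\varphi_0,\varphi_1\in\hcal$. The geodesic $\varphi_t$, $0\le t\le1$, is the upper envelope of the weights which are plurisubharmonic (psh) in $(\tau,z)$ for $0<t=\Re\tau<1$ and lie below $\varphi_0,\varphi_1$ on the boundary. By \cite{C,CTW}, it belongs to $C^{1,1}([0,1]\times M)$.

For $j=0,1$, define a norm on $\Hk$ by
$$\|s\|_j^2=\int_M|s|^2e^{-k\varphi_j}\frac{(i\partial\dbar\varphi_j)^m}{m!}.$$
Choose a basis $s_i$ that is orthonormal for $\|\cdot\|_0$ and orthogonal for $\|\cdot\|_1$, and write $\|s_i\|_1^2=e^{-\mu_i}$. Then $|\mu_i|\le Ck$. Put
$$\Big\|\sum c_is_i\Big\|_t^2=\sum|c_i|^2e^{-t\mu_i},\qquad
B_k(t,z)=\sum e^{t\mu_i}|s_i(z)|^2=\sup_{s\ne0}\frac{|s(z)|^2}{\|s\|_t^2}.$$
The Bergman geodesic is $k^{-1}\log B_k$. The error, and its rescaling, are the functions
$$E_k(t,z)=\frac1k\log B_k(t,z)-\varphi_t(z),\qquad u_k=kE_k$$
on $[0,1]\times M$. Other customary normalizations change $E_k$ by a constant of size $O(k^{-1}\log k)$.

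If $S(\tau)$ is a bounded holomorphic map from the closed strip to $\Hk$, the three lines theorem gives
\begin{equation}\label{three}
\|S(t)\|_t\le\max_{j=0,1}\ \sup_{\Re\tau=j}\|S(\tau)\|_j .
\end{equation}
Every $s=\sum c_is_i$ is the value at $\tau=t$ of the map
\begin{equation}\label{extremal}
S(\tau)=\sum c_ie^{(\tau-t)\mu_i/2}s_i,\qquad\text{for which }\ \|S(\tau)\|_{\Re\tau}=\|s\|_t .
\end{equation}
Consequently, a linear operator of norm at most $C$ for both $\|\cdot\|_0$ and $\|\cdot\|_1$ has norm at most $C$ for every $\|\cdot\|_t$.

\subsection{Known estimates}
We use two results of Berndtsson, namely \cite[Theorem 1.2]{B}, and \cite[Proposition 3.1]{B} in the form applied in the proof of Theorem 4.1 there. For some $A,C>0$,
\begin{align}
|u_k|&\le A\log k\qquad\text{on }[0,1]\times M,\label{bern1}\\
\|s\|_t^2&\le C\int_M|s|^2e^{-k\varphi_t}\,dV.\label{bern2}
\end{align}
The Bergman kernel $\Pi_k$ of a metric in $\hcal$ satisfies, in the pointwise norm \cite{Z,MM},
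\begin{equation}\label{kernel}
C^{-1}k^m\le\Pi_k(z,z),\qquad|\Pi_k(y,z)|\le Ck^me^{-c\sqrt k\,d(y,z)}.
\end{equation}

Next let $v$ be a psh weight on $L$ with $v-\varphi_0$ Lipschitz. The following hold with constants depending on $v$ only through the Lipschitz constant.
\begin{enumerate}
\item[(H)] Every $\dbar$-closed $L^k$-valued $(0,1)$-form $\alpha$ can be written $\alpha=\dbar u$ with $\int|u|^2e^{-kv}dV\le C\int|\alpha|^2e^{-kv}dV$.
\item[(OT)] For every $z$ there is $s\in\Hk$ with $|s(z)|^2=e^{kv(z)}$ and $\int|s|^2e^{-kv}dV\le C$.
\end{enumerate}
These are H\"ormander's estimate and the Ohsawa--Takegoshi theorem (see \cite[Lemma 4.1]{B}), applied to the weight $(k-a)v+a\varphi_0$ with $a$ large and fixed. We also use the elementary inequality
\begin{equation}\label{point}
|u(z)|\le Ck^m\|u\|_{L^2(B(z,1/k))}+Ck^{-1}\sup_{B(z,1/k)}|\dbar u| .
\end{equation}

\section{Main results}
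\subsection{Abelian varieties}
We also write $d$ for the product distance on $[0,1]\times M$.

\begin{theo}\label{main}
Let $M$ be an Abelian variety of any dimension, let $L$ be any ample line bundle, and let $\varphi_0,\varphi_1\in\hcal$ be arbitrary. There is a constant $C$ such that for all large $k$ and all $p,q\in[0,1]\times M$,
\begin{equation}\label{modulus}
|E_k(p)-E_k(q)|\le\frac Ck\log\big(1+k\,d(p,q)\big).
\end{equation}
In particular the Bergman geodesics are uniformly Lipschitz on $[0,1]\times M$, and
\begin{equation}\label{rate}
\|E_k\|_{C^\beta([0,1]\times M)}\le C_\beta\,k^{\beta-1}\qquad(0<\beta<1).
\end{equation}
\end{theo}

The last two assertions follow from \eqref{modulus}, \eqref{bern1} and the inequality $\log(1+x)\le x^\beta/\beta$, valid for $0<\beta\le1$.

The proof of \eqref{modulus} rests on two facts. The first is that translation by a $k$-torsion point acts on theta functions of level $k$. For a point of size $O(1/k)$ this action is bounded at both endpoints, hence along the whole Bergman geodesic (Proposition \ref{heis}). The second is that this information on a lattice of mesh $1/k$ controls $B_k$ at all scales.

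\begin{lemma}[Regularity lemma]\label{reg}
Let $(M,L)$ be any polarized manifold and let $\varphi_0,\varphi_1\in\hcal$. Suppose there is a lattice $\Lambda\subset\C^m$ of rank $2m$ such that, for each $\gamma\in\Lambda$ and all large $k$,
\begin{equation}\label{sample}
B_k(t,z+\gamma/k)\le C_\gamma B_k(t,z)
\end{equation}
in the fixed charts, uniformly in $t$ and $z$. Then \eqref{modulus} holds.
\end{lemma}

\subsection{Other polarized manifolds}
In Section \ref{general} we replace translations by differential operators and obtain the following extension.

\begin{theo}\label{other}
The estimates \eqref{modulus} and \eqref{rate} hold in each of the following cases.
\begin{enumerate}
\item[(a)] $M$ is homogeneous, and $L,\varphi_0,\varphi_1$ are arbitrary.
\item[(b)] $M$ is toric, and $L,\varphi_0,\varphi_1$ are arbitrary.
\item[(c)] $(M,L)$ is arbitrary, $\chi\in\hcal$, and $\varphi_0,\varphi_1\in\hcal$ satisfy $\|\varphi_j-\chi\|_{C^1}\le\varepsilon$, where $\varepsilon>0$ depends only on $\chi$.
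\end{enumerate}
\end{theo}

No invariance is assumed in (a) or (b). In (c) the second derivatives of the potentials may be arbitrarily large.

\subsection{Optimality}
The right side of \eqref{modulus} has the correct order at every scale.

\begin{theo}\label{sharp}
On every polarized manifold of dimension $m\ge4$ there are $\varphi_0,\varphi_1\in\hcal$ and $c>0$ such that, for all large $k$ and all $0<r\le1$,
$$\sup_{d(z,z')\le r}\big|E_k(\tfrac12,z)-E_k(\tfrac12,z')\big|\ge\frac ck\log(1+kr).$$
\end{theo}

So for $m\ge4$ the rate \eqref{rate} is exact for every $\beta$, and the Lipschitz bound cannot be improved to $C^1$ convergence. Taking $r=1$ shows that $u_k-m\log k$ is unbounded. In \cite[Theorem 3.1]{F} this function converges smoothly, so that expansion cannot be extended to general endpoints.

\subsection{Final remarks}
We do not prove \eqref{modulus} for distant endpoints on a general polarized manifold. By Proposition \ref{criterion}, it would suffice that a certain compact subset of a twisted cotangent bundle have a Stein neighborhood. We also make no claim of optimality for $m\le3$.

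Several of our tools are classical. Comparing a solution with its translates goes back at least to \cite{BT}. The twisted cotangent bundle appears in the work of Semmes \cite{S} and Donaldson \cite{D}, and its function theory is studied in \cite{GW,HP}. The symbol calculus is that of analytic microlocal analysis \cite{Sj}. Formula \eqref{Kmethod} is the $K$-method of interpolation \cite{BL}. It is a finite dimensional counterpart of the description of geodesics by rooftop envelopes in \cite{DR}.

\section{Abelian varieties and theta functions}
Write $M=\C^m/\Lambda$. By the Appell--Humbert theorem \cite{Mu}, we can choose linear coordinates such that $\Im(\gamma\cdot\bar\delta)\in\pi\Z$ for $\gamma,\delta\in\Lambda$, and such that $\Hk$ is the space of entire functions with
\begin{equation}\label{theta}
s(z+\delta)=\alpha(\delta)^ke^{kz\cdot\bar\delta+k|\delta|^2/2}s(z),\qquad\delta\in\Lambda .
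\end{equation}
Here $\alpha$ is a semicharacter, $|\alpha|=1$. The weights are $\varphi_j=|z|^2+\psi_j$, with $\psi_j$ smooth and $\Lambda$-periodic. For $\gamma\in\Lambda$ define
$$(U_\gamma s)(z)=e^{-z\cdot\bar\gamma-|\gamma|^2/(2k)}\,s(z+\gamma/k).$$

\begin{prop}\label{heis}
The operator $U_\gamma$ preserves $\Hk$, and $\|U_\gamma s\|_t\le C_\gamma\|s\|_t$ for $0\le t\le1$, with $C_\gamma$ independent of $k$.
\end{prop}

\begin{proof}
Under $z\mapsto z+\delta$, the function $U_\gamma s$ is multiplied by the factor in \eqref{theta} times $e^{\gamma\cdot\bar\delta-\delta\cdot\bar\gamma}=1$. So it is a section. Moreover,
$$|U_\gamma s(z)|^2e^{-k|z|^2}=|s(z+\gamma/k)|^2e^{-k|z+\gamma/k|^2}.$$
We have $k|\psi_j(z+\gamma/k)-\psi_j(z)|\le C|\gamma|$, and the two volume forms are comparable to Lebesgue measure. This proves the bound for $t=0,1$. The general case follows from \eqref{three} and \eqref{extremal}.
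\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $\|s\|_t=1$, then $|U_\gamma s(z)|^2\le C_\gamma^2B_k(t,z)$. For $z$ in a bounded set the exponential factor in $U_\gamma$ is bounded below. Taking the supremum over $s$ gives \eqref{sample}, and Lemma \ref{reg} applies.
\end{proof}

\section{Regularity lemma}
We prove Lemma \ref{reg} by treating the space and time variables separately.

\subsection{The space variable}
Fix $t$, and fix $z$ in a chart. Let $F=(e^{t\mu_i/2}s_i)_i$, a holomorphic map into a Hermitian space with $|F|^2=B_k(t,\cdot)$. Put
$$f(b)=e^{-b\cdot\partial\varphi_t(z)}\,\frac{F(z+b/k)}{|F(z)|},\qquad b\in\C^m,\ |b|\le\sqrt k .$$
Since $\varphi_t$ is uniformly $C^{1,1}$,
\begin{equation}\label{logf}
\log|f(b)|^2=u_k(t,z+b/k)-u_k(t,z)+O(|b|^2/k).
\end{equation}
By \eqref{bern1}, $|f|\le Ck^A$. Fix an integer $N\ge2A$, and let $P$ be the Taylor polynomial of $f$ at $0$ of degree less than $N$. Cauchy's inequalities give
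\begin{equation}\label{taylor}
|f(b)-P(b)|\le Ck^A\big(|b|/\sqrt k\big)^N\le C|b|^N\qquad(|b|\le\sqrt k/2).
\end{equation}

The lattice contains a complex basis $\gamma_1,\dots,\gamma_m$ of $\C^m$. On the finite set $\{\sum n_i\gamma_i:0\le n_i<N\}$, the map $f$ is bounded by \eqref{sample}, and so $P$ is bounded by \eqref{taylor}. By Lagrange interpolation, the coefficients of $P$ are fixed linear combinations of its values on this set. They are therefore bounded, and
$$|f(b)|\le C(1+|b|)^N\qquad(|b|\le\sqrt k/2).$$
For $|b|\le1$, Cauchy's inequality and $|f(0)|=1$ improve this to $|f(b)|\le1+C|b|$. Substituting both bounds in \eqref{logf}, we get
$$u_k(t,z')-u_k(t,z)\le C\log(1+k|z'-z|)\qquad\big(|z'-z|\le\tfrac12k^{-1/2}\big).$$
At larger distances the right side is at least a constant times $\log k$, and the inequality follows from \eqref{bern1}. Exchanging $z$ and $z'$ gives \eqref{modulus} for points with the same $t$.

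\subsection{The time variable}
This part does not use \eqref{sample}. Fix $z$ and write $u(t)=u_k(t,z)$. Since $|\mu_i|\le Ck$, we have $|u'|\le Ck$. This settles the range $|t-t'|\le1/k$, while \eqref{bern1} settles $|t-t'|\ge k^{-3/4}$. It remains to show that
\begin{equation}\label{time}
|u(t)-u(t')|\le C\qquad\text{if }|t-t'|\le k^{-3/4}.
\end{equation}
The function $u+Ckt^2$ is convex, because $\log B_k$ is convex in $t$ and $\varphi$ is $C^{1,1}$. Together with \eqref{bern1}, this gives $|u'|\le Ck^{2/3}\log k$ on $[k^{-2/3},1-k^{-2/3}]$. So \eqref{time} holds in that interval. By the symmetry between the endpoints, it now suffices to prove $u(t)=u(0)+O(1)$ for $0\le t\le2k^{-2/3}$.

Convexity on $[0,k^{-1/2}]$ gives
$$u(t)\le u(0)+2At\sqrt k\log k+C\le u(0)+C .$$
For the lower bound, let $s$ be the normalized reproducing kernel of $\|\cdot\|_0$ at $z$, so that $|s(z)|^2=B_k(0,z)$. The function $\varphi_t-\varphi_0$ is $Ct$-Lipschitz on $M$. By \eqref{bern2} and \eqref{kernel},
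$$\|s\|_t^2\le Ce^{-k(\varphi_t-\varphi_0)(z)}\int_Mk^me^{-(2c\sqrt k-Ckt)d(y,z)}\,dV(y)\le Ce^{-k(\varphi_t-\varphi_0)(z)},$$
since $kt\le2k^{1/3}$. As $B_k(t,z)\ge|s(z)|^2/\|s\|_t^2$, we obtain $u(t)\ge u(0)-C$. This completes the proof of Lemma \ref{reg}. \qed

\section{General polarized manifolds}\label{general}
\subsection{Symbols on the twisted cotangent bundle}
Suppose the local representatives of a section of $L$ in two charts are related by $s'=gs$. Glue the local products with $\C^m$ by the rule
$$w'\cdot dz'=w\cdot dz+d\log g .$$
This defines a holomorphic affine bundle $W\to M$, the twisted cotangent bundle. For a $C^1$ weight $\varphi$ on $L$, the equation $w=\partial\varphi(z)$ defines a section of $W$. The geodesic therefore determines the compact set
$$G=\{(z,\partial\varphi_t(z)):z\in M,\ 0\le t\le1\}\subset W .$$

Put $\hbar=1/k$. In a chart, a holomorphic differential operator $\sum a_\alpha(z,\hbar)(\hbar\partial)^\alpha$ on sections of $L^k$ has the symbol $p=\sum a_\alpha w^\alpha$. By Leibniz's rule, its symbol in a second chart is
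$$p'=\sum_\alpha\frac1{\alpha!}\,\partial_w^\alpha p(z,w)\,(\hbar\partial_y)^\alpha e^{R(y)/\hbar}\big|_{y=z},$$
where $R(y)$ is $w'\cdot z'(y)-\log g(y)$ minus its first order Taylor polynomial at $y=z$. Since $R$ vanishes to second order,
\begin{equation}\label{trans}
p'=p+\sum_{j\ge1}\hbar^jL_jp ,
\end{equation}
where $L_j$ has holomorphic coefficients, differentiates only in $w$, and has order at most $2j$.

Modulo $\hbar^{N+1}$, the rule \eqref{trans} makes sense for symbols $p=\sum_{j\le N}\hbar^jp_j$ with $p_j$ holomorphic on any open subset of $W$. It satisfies the cocycle condition, because it does so on symbols polynomial in $w$. Thus it defines a sheaf $\acal_N$ on $W$. We have $\acal_0=\ocal_W$, and there are exact sequences
\begin{equation}\label{exact}
0\longrightarrow\ocal_W\xrightarrow{\ \hbar^N\ }\acal_N\longrightarrow\acal_{N-1}\longrightarrow0 .
\end{equation}
Call $f\in\ocal(U)$ \emph{quantizable} if it lifts to $\acal_N(U)$ for every $N$.

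\begin{prop}\label{criterion}
Let $\qcal$ be an algebra of quantizable functions on a neighborhood $U$ of $G$, containing the constants. Suppose that at each point of $G$, some $m$ elements of $\qcal$ restrict to local coordinates on the fiber of $W$. Then \eqref{modulus} holds. In particular, \eqref{modulus} holds if $G$ has a Stein neighborhood in $W$.
\end{prop}

\begin{proof}
If $U$ is Stein, then \eqref{exact} and Cartan's Theorem B show that we may take $\qcal=\ocal(U)$. So it suffices to prove the first assertion. We will show that $|\nabla_z\log B_k|\le Ck$, which implies \eqref{sample}.

\smallskip
\emph{Step 1: reduction to a single weight.}
For $\lambda\in\R$, put
$$\|s\|^2_{(\lambda)}=\|s\|_0^2+e^{k\lambda}\|s\|_1^2,\qquad K_\lambda(z)=\sup_{\|s\|_{(\lambda)}=1}|s(z)|^2 .$$
For a linear functional $\ell$ on $\Hk$ and $0<t<1$, Euler's beta integral gives
\begin{equation}\label{Kmethod}
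\sum_ie^{t\mu_i}|\ell(s_i)|^2=\frac{k\sin\pi t}\pi\int_\R e^{k\lambda t}\sum_i\frac{|\ell(s_i)|^2}{1+e^{k\lambda-\mu_i}}\,d\lambda .
\end{equation}
The sum under the integral is the squared norm of $\ell$ with respect to $\|\cdot\|_{(\lambda)}$. Hence it suffices to prove, uniformly in $\lambda$, that
\begin{equation}\label{static}
|\partial s(z)|^2\le Ck^2K_\lambda(z)\qquad\text{whenever }\|s\|_{(\lambda)}=1 .
\end{equation}
Indeed, applying \eqref{Kmethod} to $s\mapsto\partial s(z)$ and to $s\mapsto s(z)$ then gives $\sum e^{t\mu_i}|\partial s_i|^2\le Ck^2B_k$. The gradient bound follows by the Cauchy--Schwarz inequality, and it extends to $t=0,1$ by continuity.

Set
$$\psi=\min(\varphi_0,\varphi_1-\lambda),\qquad v=\min_{0\le t\le1}(\varphi_t-\lambda t)\le\psi .$$
The norm $\|s\|_{(\lambda)}^2$ is uniformly comparable to $\int|s|^2e^{-k\psi}dV$, and $\psi$ and $v$ are uniformly Lipschitz. By Kiselman's minimum principle \cite{K}, $v$ is psh. It is uniformly semiconcave, being a minimum of uniformly $C^{1,1}$ functions. Its Hessian is thus bounded above and has nonnegative trace, so $v$ is uniformly $C^{1,1}$.

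Write $w_z=\partial v(z)$. Then $w_z=\partial\varphi_t(z)$ for any minimizing $t$, so $(z,w_z)\in G$. We also have
\begin{equation}\label{Kbounds}
C^{-1}e^{kv}\le K_\lambda\le k^Ae^{kv}.
\end{equation}
The lower bound follows from (OT) and $v\le\psi$. The upper bound follows from \eqref{bern1} and the inequality $K_\lambda\le e^{-k\lambda t}B_k(t,\cdot)$, which holds for all $t\in[0,1]$.

\smallskip
\emph{Step 2: local operators.}
Fix $s$ with $\|s\|_{(\lambda)}=1$. In a chart, write
$$D^\alpha s(z)=\big[(\hbar\partial_y-w_z)^\alpha s(y)\big]_{y=z}.$$
Apply Cauchy's inequalities to $e^{-kw_z\cdot(y-z)}s(y)$ on the balls about $z$ of radii $k^{-1/2}$ and $k^{-1}$. Using \eqref{Kbounds} on the first ball, we get
\begin{align}
|D^\alpha s(z)|&\le C_\alpha k^{A-|\alpha|/2}e^{kv(z)/2},\label{c1}\\
|D^\alpha s(z)|^2&\le C_\alpha k^{2m}\int_{B(z,1/k)}|s|^2 .\label{c2}
\end{align}
Fix an integer $N\ge2(A+m)$. Given $f\in\qcal$, choose a lift to $\acal_N(U)$, with local symbols $p$. Define in each chart
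$$Ts(z)=\sum_{|\alpha|\le N}\frac1{\alpha!}\,\partial_w^\alpha p(z,w_z,\hbar)\,D^\alpha s(z).$$

We claim that on overlaps these local sections differ by $O(k^{-m}e^{kv/2})$. To see this, work over the point $z$, and give $\hbar^j(w-w_z)^\alpha$ the weight $2j+|\alpha|$. The number $Ts(z)$ is the value at $z$ of the differential operator whose symbol is the Taylor polynomial of $p$, applied to $s$. For such an operator the rule \eqref{trans} is exact. This rule does not lower weights, so the symbols obtained from two charts agree up to finitely many terms of weight greater than $N$, with bounded coefficients. By \eqref{c1}, these terms contribute $O(k^{A-N/2}e^{kv/2})$. This proves the claim.

Next, $Ts(z)=\Phi(z,w_z)$, where
$$\Phi(z,w)=\sum_{|\alpha|\le N}\frac1{\alpha!}\,\partial_w^\alpha p(z,w,\hbar)\,(\hbar\partial-w)^\alpha s(z)$$
is holomorphic in $(z,w)$. On differentiating in $w_j$ the sum telescopes:
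$$\partial_{w_j}\Phi=\sum_{|\alpha|=N}\frac1{\alpha!}\,\partial_{w_j}\partial_w^\alpha p\cdot(\hbar\partial-w)^\alpha s .$$
Since $w_z$ is uniformly Lipschitz in $z$, \eqref{c1} gives $|\dbar Ts|\le Ck^{-m}e^{kv/2}$.

\smallskip
\emph{Step 3: correction to a holomorphic section.}
Glue the local sections $Ts$ by a fixed partition of unity to obtain a global section $\sigma$. By Step 2,
$$|\sigma-Ts|+|\dbar\sigma|\le Ck^{-m}e^{kv/2}.$$
Since $\psi$ is uniformly Lipschitz, \eqref{c2} and Fubini's theorem give $\|\sigma\|_{(\lambda)}\le C$.

By (H), we can solve $\dbar u=\dbar\sigma$ with $\int|u|^2e^{-kv}dV\le Ck^{-2m}$. Then $\|u\|_{(\lambda)}\le C$ because $v\le\psi$, and $|u|\le Ce^{kv/2}$ by \eqref{point}. The section $\sigma-u$ is holomorphic and has bounded norm, so $|\sigma-u|^2\le CK_\lambda$. Using the lower bound in \eqref{Kbounds}, we conclude that
\begin{equation}\label{Tbound}
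|Ts(z)|^2\le CK_\lambda(z).
\end{equation}

Finally, $\qcal$ is an algebra and $G$ is compact. So there are finitely many $f_1,\dots,f_r\in\qcal$ whose $N$-jets along the fiber span all such jets at every point of $G$. The corresponding operators satisfy
$$T_is(z)=\sum_{|\alpha|\le N}\Big(\frac1{\alpha!}\,\partial_w^\alpha f_i(z,w_z)+O(k^{-1})\Big)D^\alpha s(z).$$
For large $k$ the matrix of this system has a uniformly bounded left inverse. Hence \eqref{Tbound} gives $|D^\alpha s(z)|^2\le CK_\lambda(z)$ for $|\alpha|\le N$. The cases $|\alpha|\le1$ imply \eqref{static}.
\end{proof}

\subsection{Homogeneous and toric manifolds}
If $M$ is homogeneous, then $W$ is Stein \cite{HP}; see also \cite{GW}. This proves Theorem \ref{other}(a). For an Abelian variety one has $W=\C^{2m}/\{(\gamma,\bar\gamma):\gamma\in\Lambda\}\cong(\C^*)^{2m}$, which gives a second proof of Theorem \ref{main}.

\begin{proof}[Proof of Theorem \ref{other}(b)]
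Use the quotient presentation $M=\widehat M/H$ of \cite{Cox}. Here $\widehat M\subset\C^n$ is open, and the torus $H\subset(\C^*)^n$ acts freely on it. Local sections of $L^k$ are the holomorphic functions of weight $\kappa^k$, for a character $\kappa$ of $H$. Accordingly, $W$ is the quotient by $H$ of the set of $(X,\Xi)\in T^*\widehat M$ satisfying
\begin{equation}\label{moment}
\sum a_iX_i\Xi_i=\langle\kappa,a\rangle\qquad\text{for all }a\in\operatorname{Lie}H .
\end{equation}
Let $\qcal$ be the algebra of $H$-invariant polynomials in $(X,\Xi)$. It is spanned by invariant monomials $X^\alpha\Xi^\beta$. The operator $X^\alpha(\hbar\partial_X)^\beta$ commutes with $H$, so it acts on local sections of $L^k$. In a chart it is a polynomial in $\hbar\partial$ and $\hbar$, and its symbol modulo $\hbar$ is the given monomial. So every element of $\qcal$ is quantizable.

We claim that the orbit of a point $(X,\Xi)$ satisfying \eqref{moment} is closed in $\C^{2n}$. Otherwise, by the Hilbert--Mumford criterion, the point has a limit along some one-parameter subgroup $a\ne0$ of $H$. Then $a_i\ge0$ when $X_i\ne0$, and $a_i\le0$ when $\Xi_i\ne0$. By \eqref{moment}, $\langle\kappa,a\rangle=0$.

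Choose a maximal cone $\sigma$ of the fan such that $X_i\ne0$ for all rays $i\notin\sigma$. Since $L$ is ample, there is a monomial $\prod_{i\notin\sigma}X_i^{n_i}$ of weight $\kappa$ with all $n_i>0$. Thus $\sum_{i\notin\sigma}n_ia_i=0$, and so $a_i=0$ for all $i\notin\sigma$. But then $a$ fixes the point of $\widehat M$ whose coordinates are $0$ for $i\in\sigma$ and $1$ otherwise. This contradicts freeness and proves the claim.

Let $I$ be the ideal of such a closed free orbit. The invariant part of $I/I^2$ is the conormal space of the orbit at one point. Since $H$ is reductive, these invariants lift to invariants in $I$. Hence the differentials of elements of $\qcal$ span the cotangent space of $W$ at every point, and Proposition \ref{criterion} applies.
\end{proof}

\subsection{Nearby endpoints}
\begin{proof}[Proof of Theorem \ref{other}(c)]
The graph of $\partial\chi$ is a compact totally real submanifold of $W$, because $\partial\dbar\chi$ is nondegenerate. It therefore has a Stein neighborhood. By Proposition \ref{criterion}, it suffices to show that $h_t=\varphi_t-\chi$ satisfies $|\nabla h_t|\le C\varepsilon$, with $C$ depending only on $\chi$. We measure gradients in the metric defined by $\chi$.

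The envelope description of the geodesic gives $|h_t|\le\varepsilon$. Let $\ell=\max|\nabla h_t|$ be attained at $(t_0,z_0)$, and assume $\ell>0$. Take a chart centered at $z_0$ in which $\chi=|z|^2+O(|z|^3)$; this can be done uniformly in $z_0$. For small $r$, and for $|z|\le r$ and $|a|\le r^2$,
$$|\chi(z+a)-2\Re(z\cdot\bar a)-\chi(z)|\le C_0|a|r^2,\qquad\chi(z)\ge|z|^2/2 .$$
Put $\theta=5\ell|a|/r^2$, which is less than $1$ for small $a$, and put $b=2\varepsilon|a|+\theta\varepsilon+C_0|a|r^2$. The function
$$\widehat\varphi_t(z)=(1-\theta)\big(\varphi_t(z+a)-2\Re(z\cdot\bar a)\big)-b$$
is psh in $(\tau,z)$ and satisfies
$$\widehat\varphi_t-\varphi_t=h_t(z+a)-h_t(z)-\theta\chi(z)-b+e,\qquad|e|\le\theta\varepsilon+C_0|a|r^2 .$$
This difference is nonpositive for $t=0,1$. For $|z|=r$ it is at most $2\ell|a|-\theta r^2/2<0$. So $\max(\widehat\varphi,\varphi)$, extended by $\varphi$, is a competitor in the envelope, and $\widehat\varphi\le\varphi$.

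At $z=0$ we obtain $h_{t_0}(a)-h_{t_0}(0)\le2b$. Letting $a\to0$ in the direction of the gradient gives
$$\ell\le4\varepsilon+10\varepsilon\ell/r^2+2C_0r^2 .$$
The choice $r^2=20\varepsilon$ yields $\ell\le C\varepsilon$.
\end{proof}

\section{Optimality of the estimate}
We now prove Theorem \ref{sharp}. We construct endpoints together with a finite union of holomorphic strips through one point. On these strips, sections behave like $e^{ng}$, where $n$ is proportional to $k$. The function $g$ is holomorphic on each strip but has no holomorphic extension near the common point, whereas $x_1g$ has one. This forces all sections to be small at that point, without forcing their derivatives to be small.

\subsection{A local model}
On $\C^m$, $m\ge4$, let
\begin{gather*}
\rho=|x|^2\sum_{i=2}^m|x_i^8-x_1^8|^2,\\
Q=x_4^7\big(x_2^9x_3^5+x_2^7x_3^7-\tfrac12x_2^5x_3^9\big).
\end{gather*}
The zero set $Y$ of $\rho$ is the union of the lines $\C\epsilon$, where $\epsilon_1=1$ and $\epsilon_i^8=1$. For a polynomial $P$ put
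$$\mathcal L(P)=\sum_{\epsilon_2^8=\epsilon_3^8=\epsilon_4^8=1}\epsilon_2\epsilon_3\epsilon_4\,P(1,\epsilon_2,\epsilon_3,\epsilon_4,1,\dots,1).$$
A monomial contributes only if its exponents of $x_2,x_3,x_4$ are all congruent to $7$ modulo $8$. Hence
\begin{equation}\label{residue}
\mathcal L(P)=0\quad\text{if }\deg P\le20,\qquad\mathcal L(Q)=8^3 .
\end{equation}

Let $g$ be $Q/x_1$ times a smooth cutoff on $\mathbb{CP}^{m-1}$, supported in $\{x_1\ne0\}$ and equal to $1$ near the points defined by $Y$. Then $g$ is homogeneous of degree $20$, and it is holomorphic in a conic neighborhood of $Y\setminus\{0\}$.

The function $\rho$ is a sum of squared moduli of polynomials, and it is homogeneous of degree $18$. It is strictly psh off $Y$. On $Y\setminus\{0\}$, the kernel of its Levi form is the tangent line of $Y$. Put $R=4\sqrt m$. Comparing homogeneities, we can choose $K$ so large that
$$p_0=2\Re g+K\rho$$
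is psh on $\{|x|<5R\}$. Set $p=p_0+\rho$. Then $\frac12|x_1|^2+p$ is smooth and strictly psh away from $0$. It is positive on a punctured neighborhood of $0$, because $|g|\le C|x_1|^2|x|^{18}$.

\begin{lemma}\label{sigma}
For every large real $n$ there is a holomorphic function $\Sigma$ on $\{|x|<3R\}$ such that
$$|\Sigma|^2e^{-np}\le Ce^{-n\rho}\quad(|x|\le2R),\qquad\Sigma=x_1+O(n^{-2})\quad(|x|\le n^{-1/2}).$$
\end{lemma}

\begin{proof}
We first construct homogeneous polynomials $S_a(x_1,\dots,x_4)$ of degree $20a+1$, starting with $S_0=x_1$ and $S_1=Q$, such that
\begin{equation}\label{Ta}
T_a=\sum_{b=0}^aS_b\frac{(-g)^{a-b}}{(a-b)!}\qquad\text{satisfies}\qquad|T_a|\le C_a|x|^{2a+1}\rho^a .
\end{equation}
By homogeneity, only a neighborhood of $Y$ matters. Set $x_1=1$, so that $g=Q$ there, and let $I\subset\C[x_2,x_3,x_4]$ be the ideal generated by the three polynomials $x_i^8-1$. It suffices to arrange that $T_a\in I^{2a}$ and $\deg S_a\le20a+1$.

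We have $T_1=0$ and $T_2=S_2-Q^2/2$. The coefficients of $Q$ were chosen so that
$$Q^2=x_4^{14}\big(x_2^{18}x_3^{10}+2x_2^{16}x_3^{12}-x_2^{12}x_3^{16}+\tfrac14x_2^{10}x_3^{18}\big).$$
Each of these monomials lies in $(x_2^8,x_3^8,x_4^8)^4$. So $Q^2$ is congruent modulo $I^4$ to a polynomial of degree at most $34$, and $S_2$ exists.

For $a\ge3$, note that $\C[x_2,x_3,x_4]/I^{2a}$ is spanned by the products $\prod x_i^{b_i}(x_i^8-1)^{\beta_i}$ with $b_i\le7$ and $\sum\beta_i\le2a-1$. Their degrees are at most $16a+13\le20a+1$. So $S_a$ can be chosen inductively.

Now let $J+1=9(m+2)$, and put
$$\widetilde\Sigma=e^{ng}\sum_{a=0}^Jn^aT_a .$$
By \eqref{Ta}, $|\widetilde\Sigma|^2e^{-np_0}\le C(1+n\rho)^{2J}e^{-Kn\rho}\le C$. For $|x|\le n^{-1/2}$ we have $\widetilde\Sigma=x_1+O(n|x|^{21})$. Since $\dbar T_a=-T_{a-1}\dbar g$,
$$\dbar\widetilde\Sigma=n^{J+1}e^{ng}\,T_J\,\dbar g .$$
On the support of $\dbar g$ we have $K\rho/2\ge c_0|x|^{18}$ for some $c_0>0$. Therefore
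$$|\dbar\widetilde\Sigma|e^{-np_0/2}\le C\big(n|x|^{20}\big)^{J+1}e^{-c_0n|x|^{18}}\le Cn^{-m-2}.$$
H\"ormander's estimate on the ball with weight $np_0$, followed by \eqref{point}, gives a solution of $\dbar u=\dbar\widetilde\Sigma$ with $|u|e^{-np_0/2}\le Cn^{-2}$ on $\{|x|\le2R\}$. Take $\Sigma=\widetilde\Sigma-u$.
\end{proof}

\subsection{The endpoints}
Choose a weight on $L$ that is smooth and strictly psh except at one point, where it equals $\delta\log|x|^2$ plus a smooth function, for some $\delta>0$. Dilate the coordinates and rescale the frame so that, on $\{|x|<5R\}$, it is as close as we wish to $\delta\log(|x|^2/(12R^2))$. It is then negative for $|x|\le3R$ and positive near $|x|=4R$.

Take its regularized maximum with $\theta(|1+x_1|^2+p)$, for a small $\theta\in(0,1)$. This gives a global weight $\varphi_*$ which is smooth and strictly psh away from $x=0$, and which equals $\theta(|1+x_1|^2+p)$ for $|x|\le3R$.

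Let $\nu>0$ be small. Near $0$, replace $\frac12|x_1|^2+p$ by its regularized maximum with a small positive multiple of $1+|x|^2$. We obtain a smooth function $p^+$ such that
$$p\le p^+\le p+\nu,\qquad p^+=p\ \text{ for }|x|\ge\nu/4,$$
and such that $\frac12|x_1|^2+p^+$ is strictly psh. Let $\xi$ be a cutoff equal to $1$ for $|x|\le2R$ and supported in $\{|x|<3R\}$. Define
$$\varphi_j=\varphi_*+\theta(p^+-p)+\theta\xi\,(e^{\nu(1-2j)}-1)|1+x_1|^2,\qquad j=0,1 .$$
For small $\nu$ these weights belong to $\hcal$. Put $n=\theta k$ and $\eta=(1+x_1)e^{-\nu(\tau-1/2)}$. Then
\begin{equation}\label{ends}
k\varphi_j=n(|\eta|^2+p^+)\qquad(\Re\tau=j,\ |x|\le2R).
\end{equation}

\begin{lemma}\label{upper}
We have $B_k(\frac12,0)\le Ck^{m-2}e^n$.
\end{lemma}

\begin{proof}
Let $\|s\|_{1/2}=1$, and let $S(\tau,x)$ be its extension \eqref{extremal}. By \eqref{kernel}, $|S|^2\le Ck^me^{k\varphi_j}$ when $\Re\tau=j$. For each line $\C\epsilon\subset Y$, consider the strip
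$$x=x_1\epsilon,\qquad x_1=e^{\nu(\tau-1/2)}-1 .$$
On it we have $|x|<R$, $\eta=1$ and $g=Q(\epsilon)x_1^{20}$. On its boundary $|x|\ge\nu/4$, so $p^+=2\Re g$ there. By \eqref{ends} and the three lines theorem, the restriction $f_\epsilon$ of $Se^{-n/2-ng}$ to this strip satisfies $|f_\epsilon|\le Ck^{m/2}$.

For $|x|<\nu/4$ set
$$\Phi(x)=e^{-n/2}\,S\big(\tfrac12+\nu^{-1}\log(1+x_1),\,x\big).$$
Then $\Phi$ is holomorphic, and $\Phi(x_1\epsilon)=e^{nQ(\epsilon)x_1^{20}}f_\epsilon$, where $f_\epsilon$ is regarded as a function of $x_1$. Let $\Phi_{20}$ be the homogeneous part of $\Phi$ of degree $20$. Comparing coefficients of $x_1^{20}$ and using Cauchy's inequalities for $f_\epsilon$, we get
$$\Phi_{20}(\epsilon)=nQ(\epsilon)\Phi(0)+O(k^{m/2}).$$
Apply $\mathcal L$. By \eqref{residue}, $n|\Phi(0)|\le Ck^{m/2}$. Since $\Phi(0)=e^{-n/2}s(0)$, the lemma follows.
\end{proof}

\begin{lemma}\label{lower}
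Let $e_1=(1,0,\dots,0)$. If $\nu$ is small enough, then
$$B_k(\tfrac12,\pm re_1)\ge C^{-1}k^mr^2e^{n\pm2nr}\qquad(k^{-1}\le r\le k^{-1/2}).$$
\end{lemma}

\begin{proof}
Let $\xi'$ be a cutoff equal to $1$ for $|x|\le R$ and supported in $\{|x|<2R\}$. Put
$$\widetilde S(\tau,x)=\xi'(x)\,e^{n(\eta-1/2)}\,\Sigma(x).$$
We have $|e^{n(\eta-1/2)}|^2=e^{n|\eta|^2-n|\eta-1|^2}$. By Lemma \ref{sigma} and \eqref{ends},
\begin{equation}\label{gauss}
|e^{n(\eta-1/2)}\Sigma|^2e^{-k\varphi_j}\le Ce^{-n(\rho+|\eta-1|^2)}\qquad(\Re\tau=j,\ |x|\le2R).
\end{equation}
For $j=0$ this holds on the whole strip, since $|\eta|$ decreases with $\Re\tau$.

For $\Re\tau=j$, the function $\rho+|\eta-1|^2$ has finitely many zeros. They are nondegenerate, uniformly in $\Im\tau$. Hence $\|\widetilde S(\tau)\|_j^2\le Ck^{-m}$.

For any $\tau$ in the strip and any small $\nu$, the zeros of $\rho+|\eta-1|^2$ satisfy $|x|\le3\sqrt m<R$. So this function is at least $2c_1>0$ on $\{R\le|x|\le2R\}$, where $c_1$ does not depend on $\nu$. Thus $\|\dbar\widetilde S(\tau)\|_0\le Ce^{-c_1n}$.

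Let $S(\tau)$ be the orthogonal projection of $\widetilde S(\tau)$ onto $\Hk$ with respect to $\|\cdot\|_0$. It is bounded and holomorphic in $\tau$. By (H), $\|S(\tau)-\widetilde S(\tau)\|_0\le Ce^{-c_1n}$.

We have $|\varphi_1-\varphi_0|\le C_1\theta\nu$ on $M$, and $\varphi_0\le\theta(1+C_1\nu)$ near $x=0$, with $C_1$ independent of $\nu$. Fix $\nu\le c_1/(2C_1)$. Then $S-\widetilde S$ is exponentially small in both endpoint norms. By the mean value inequality, it is also $O(e^{n/2-c_1n/2})$ for $|x|\le k^{-1/2}$. Therefore \eqref{three} and Lemma \ref{sigma} give
$$\|S(\tfrac12)\|^2_{1/2}\le Ck^{-m},\qquad|S(\tfrac12,\pm re_1)|^2\ge\tfrac12r^2e^{n\pm2nr}$$
for $k^{-1}\le r\le k^{-1/2}$. The extremal description of $B_k$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
The second difference of $\varphi_{1/2}$ at the points $0,\pm re_1$ is $O(r^2)$. So Lemmas \ref{upper} and \ref{lower} give
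$$u_k(\tfrac12,re_1)+u_k(\tfrac12,-re_1)-2u_k(\tfrac12,0)\ge4\log(kr)-C$$
for $k^{-1}\le r\le k^{-1/2}$. Let $\omega(r)$ be the modulus of continuity of $u_k(\frac12,\cdot)$. It follows that $\omega(r)\ge c\log(1+kr)$ for $C_2/k\le r\le k^{-1/2}$, where $C_2$ is a large constant. Monotonicity of $\omega$ extends this bound to $k^{-1/2}\le r\le1$, with a smaller $c$. Subadditivity gives $\omega(r)\ge(kr/2C_2)\,\omega(C_2/k)$ for $r\le C_2/k$, which covers the remaining range.
\end{proof}

\end{document}
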